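\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bbS}{\mathbb{S}}

\begin{document}
\title{Lytchak's Problem for Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume of a convex boundary when only the Ricci curvature is bounded from below. If $\Ric\geq n-1$, then in every dimension the boundary has at most $15$ times the volume of the unit sphere $\bbS^{n-1}$. Consequently Lytchak's inequality $\vol\partial M\leq\vol\bbS^{n-1}$ holds when $\Ric\geq n+5$ and $n\geq30$. For general lower Ricci bounds we give two conditions under which the part of the boundary inside a metric ball satisfies the sharp Bishop bound, with equality only for the model ball. These results come from a version of Laplacian comparison that takes place on the boundary. Whether $15$ can be replaced by $1$ is left open.
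\end{abstract}

\maketitle

\section*{Introduction}

By Bishop's theorem no closed $n$-manifold with $\Ric\geq n-1$ has larger volume than the unit sphere. Lytchak's problem concerns the corresponding statement for boundaries. For an $n$-dimensional Alexandrov space $X$ with curvature $\geq1$, Petrunin \cite[3.3.5]{Pe} proved that $\vol\partial X\leq\vol\bbS^{n-1}(1)$. Grove and Petersen \cite{GP} showed that equality holds only for the lenses $L^n_\alpha$, that is, intersections of two hemispheres at an angle $\alpha\in(0,\pi]$. They also asked whether anything of this kind remains true under a lower Ricci curvature bound. The strongest possible answer was later conjectured by Wang.

\begin{conjecture*}[Wang \cite{W}]
A compact Riemannian $n$-manifold $M$ with $\Ric\geq n-1$ and convex boundary satisfies $\vol\partial M\leq\vol\bbS^{n-1}(1)$, with equality only for the hemisphere.
\end{conjecture*}

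Here and below manifolds are smooth and connected. The boundary is called \emph{convex} when its second fundamental form satisfies $\II\geq0$. Our main result establishes the inequality up to a factor that does not depend on the dimension.

\begin{thm*}[Boundary Volume]
Let $M$ be a compact Riemannian $n$-manifold, $n\geq2$, with $\Ric\geq n-1$ and convex boundary. Then
\[
\vol\partial M\leq15\vol\bbS^{n-1}(1).
\]
\end{thm*}

A bounded factor in volume amounts to a relative error of order $1/n$ in curvature. Thus the conjectured inequality holds after a bounded shift in the hypothesis.

\begin{cor*}
If $M^n$ is compact with $\Ric\geq n+5$ and convex boundary, and $n\geq30$, then $\vol\partial M\leq\vol\bbS^{n-1}(1)$.
\end{cor*}

\begin{rem*}
We do not obtain the constant $1$ under the hypothesis $\Ric\geq n-1$, so the conjecture itself is not settled here.
\end{rem*}

In dimension three Wang \cite{W} obtained the better factor $2$. He combined the eigenvalue estimate of Choi and Wang \cite{CW} with Hersch's theorem, which is special to surfaces. Li and Zhao \cite{LZ} have shown that the eigenvalue bound needed to remove this factor is false. In general dimensions Bru\`e, Naber, and Semola \cite{BNS} bound the boundary volume, even for RCD spaces, by a constant that depends on $n$ and on a lower bound for $\vol M$. We know of no earlier estimate whose ratio to $\vol\bbS^{n-1}(1)$ stays bounded as $n\to\infty$.

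Under a sectional curvature bound one can proceed in two ways. One can use $\rad M\leq\frac\pi2$ together with the gradient exponential map, or one can apply Bishop's theorem to $\partial M$ by way of the Gauss equation. Under a Ricci bound the radius can be close to $\pi$, and the boundary need not admit any metric of positive Ricci curvature (example \ref{ex:product}). Our substitute is a differential inequality on $\partial M$ for the \emph{extrinsic} distance. Let $\sn$ solve $\sn''+k\sn=0$, $\sn(0)=0$, $\sn'(0)=1$, and set $\ct=\sn'/\sn$.

\begin{thm*}[Boundary Comparison]
Let $M^n$ be compact with $\Ric\geq(n-1)k$ and convex boundary of mean curvature $H$. For an interior point $p$ define $u:\partial M\to\mathbb R$ by $u(x)=|px|$. Then
\[
\dv\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)\leq\frac{(n-1)\ct u}{\sqrt{1-|\nabla u|^2}}-H-\frac{\II(\nabla u,\nabla u)}{1-|\nabla u|^2}
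\]
as distributions on $\partial M$ (on $\{u<\pi/\sqrt k\}$ when $k>0$).
\end{thm*}

Equality holds for every convex domain in the model space and every choice of $p$. The Laplacian of $\partial M$ sees only a partial trace of the Hessian of the distance function. The operator on the left sees the full trace, which is why Ricci curvature suffices.

This comparison also gives sharp results. Let $\bar B_k(r)$ be the closed $r$-ball in the simply connected $n$-dimensional space form of curvature $k$. For curvature $\geq k$ and radius $\leq r$, Petrunin's argument gives $\vol\partial X\leq\vol\partial\bar B_k(r)$, and \cite[section 6]{GP} treats the equality case for strictly convex boundaries. The following is a Ricci counterpart.

\begin{thm*}[Maximal Volume]
Let $M^n$ be compact with $\Ric\geq(n-1)k$ and nonempty convex boundary. Let $p$ be an interior point and $r>0$, where $r<\frac{\pi}{2\sqrt k}$ if $k>0$. Set $\kappa=\max\{1,\sn'(r)^{-2}\}$ and assume one of the following:
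\begin{enumerate}
\item $\ct|p\,\partial M|<2\ct r$;
\item $\II\geq\mu\ct r$ for some $\mu\in(0,1]$ with $(n-1)\mu^2\geq4\kappa^3$.
\end{enumerate}
Then
\[
\vol\left(\partial M\cap\bar B(p,r)\right)\leq\vol\partial\bar B_k(r),
\]
and equality implies that $M$ is isometric to $\bar B_k(r)$, with center $p$.
\end{thm*}

When $k=0$, condition (1) says that $|p\,\partial M|>r/2$. When $k\leq0$ and $n\geq5$, condition (2) asks for only the fraction $2/\sqrt{n-1}$ of the convexity of the model ball. The theorem bounds the whole boundary when $M=\bar B(p,r)$. Unlike in \cite{GP}, such a radius bound has to be assumed.

Our proofs use Jacobian comparison and integral geometry, and several ingredients have familiar sources. The computation behind the Boundary Comparison Theorem is a traced form of the mirror equation from geometric optics. Integrating Jacobian estimates over chords, with weights depending on length and angle of incidence, goes back to Croke \cite{Cr} and was developed by Kloeckner and Kuperberg \cite{KK}. Averaging a one-dimensional Hardy inequality over lines is an idea of Davies \cite{Da}.

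Section 1 collects the standard facts we need, and section 2 proves the Boundary Comparison Theorem. Section 3 contains examples. The Boundary Volume Theorem is proved in section 4 and the Maximal Volume Theorem in section 5. These last two sections are independent of each other.

\section{Comparison Geometry Preliminaries}

Throughout, $M^n$ is compact with $\Ric\geq(n-1)k$ and nonempty convex boundary $\Sigma$. The outward unit normal is $\nu$, and $\II(X,Y)=\langle\nabla_X\nu,Y\rangle$, $H=\operatorname{tr}\II$. We write
\[
m=n-1,\qquad\sigma=\vol\bbS^m(1),\qquad\rho(p)=|p\,\Sigma|,
\]
so that $\vol\partial\bar B_k(r)=\sigma\sn^mr$. The unit sphere in $T_pM$ is $S_pM$. For $x\in\Sigma$, the open hemisphere of inward directions is $S_x^+M$. We regard $M$ as a domain in a closed Riemannian manifold $\tilde M$, on which no curvature condition is imposed.

Convexity has two standard consequences (see \cite{Bi,BCGS}). Any two points of $M$ are joined by a \emph{segment}, i.e., a geodesic in $M$ whose length is their distance. Moreover, a geodesic in $M$ that is somewhere tangent to $\Sigma$ lies in $\Sigma$. So the geodesic $\gamma_v$ issuing from an interior point in the direction $v$ stays in the interior until a time $\ell(v)\in(0,\infty]$. If this time is finite, then $\gamma_v$ meets $\Sigma$ transversally. In particular, the usual comparison estimates hold along segments. When $k>0$, all distances are $\leq\pi/\sqrt k$, and integrals involving $\sn^{-m}$ of a distance are taken over the set where the distance is $<\pi/\sqrt k$.

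Let $J(v,t)$ be the volume density in polar coordinates. Define
\[
\chi(v,t)=\begin{cases}J(v,t)/\sn^mt&\text{if }\gamma_v|_{[0,t]}\text{ is a segment},\\0&\text{otherwise}.\end{cases}
\]
By Bishop--Gromov comparison $0\leq\chi\leq1$, and $\chi$ is nonincreasing in $t$. For $F\geq0$,
\begin{equation}\label{eq:polar}
\int_MF=\int_{S_pM}\int_0^\infty F(\gamma_v(t))\,\chi(v,t)\sn^mt\,dt\,dv,
\end{equation}
where $S_pM$ is replaced by $S_p^+M$ if $p\in\Sigma$.

Fix an interior point $p$ and let $u(x)=|px|$ on $\Sigma$. At a point $x$ where $u$ is differentiable, first variation shows that any segment from $p$ to $x$ has terminal velocity
\[
\nabla u+c\,\nu,\qquad c=c(p,x)=\sqrt{1-|\nabla u|^2}.
\]
So this segment is unique, and $c$ is the cosine of its angle of incidence. The segments from $p$ to points of $\Sigma$ form a compact family and are all transversal. Hence $c$ is bounded below by a positive constant depending on $p$. Denote by $U_p\subset S_pM$ the set of their initial directions.

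\begin{lem}\label{lem:angle}
For every interior point $p$ and Borel function $F\geq0$,
\[
\int_\Sigma F(u)\,\frac{c}{\sn^mu}=\int_{U_p}F(\ell(v))\,\chi(v,\ell(v))\,dv.
\]
In particular, $\int_\Sigma c\sn^{-m}u\leq\sigma$.
\end{lem}

\begin{proof}
By transversality the map $v\mapsto\gamma_v(\ell(v))$ is smooth near $U_p$. Its Jacobian is $J(v,\ell(v))/\langle\dot\gamma_v(\ell(v)),\nu\rangle$. It maps $U_p$ onto $\Sigma$, and almost every point has exactly one preimage in $U_p$. Now apply the area formula.
\end{proof}

We need two more classical results. Let $\bar y\in\Sigma$ denote the point closest to $y$, which is unique for almost all $y$. When $\Ric\geq0$ and $H\geq0$, the normal exponential map of $\Sigma$ has Jacobian $\leq1$ up to the cut locus \cite{HK}. Hence, for $F\geq0$,
\begin{equation}\label{eq:HK}
\int_MF(\bar y,\rho(y))\,dy\leq\int_\Sigma\int_0^\infty F(x,t)\,dt\,dx.
\end{equation}

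Next, for $v\in S_x^+M$ let $T(v)$ be the time at which $\gamma_v$ returns to $\Sigma$. Santal\'o's formula states that, for $F\geq0$ on the unit tangent bundle,
\begin{equation}\label{eq:Santalo}
\int_{\{w:\,\ell(-w)<\infty\}}F(w)\,dw=\int_\Sigma\int_{S_x^+M}|\langle v,\nu\rangle|\int_0^{T(v)}F(\dot\gamma_v(t))\,dt\,dv\,dx.
\end{equation}
Taking $F=1$ shows that $T$ is finite almost everywhere. Note also that $\ell(-\dot\gamma_v(t))=t$.

Finally, for a unit vector $e$ we have
\begin{equation}\label{eq:moments}
\int_{\bbS^m}\langle v,e\rangle^2\,dv=\frac\sigma n,\qquad\int_{\bbS^m}\langle v,e\rangle_+\,dv\leq\frac{\sigma}{2\sqrt n}.
\end{equation}
The second follows from the first by symmetry and the Cauchy--Schwarz inequality.

\section{Comparison on the Boundary}

We keep the notation $p,u,c$ from the previous section.

\begin{thm}\label{thm:comparison}
As distributions on $\Sigma$, or on $\{u<\pi/\sqrt k\}$ when $k>0$,
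\begin{equation}\label{eq:comparison}
\dv\frac{\nabla u}{c}\leq\frac{m\ct u}{c}-H-\frac{\II(\nabla u,\nabla u)}{c^2}.
\end{equation}
\end{thm}

\begin{proof}
We begin with a smooth function $f$, defined near a point of $\Sigma$, that satisfies $|\nabla f|=1$ and $c=\partial_\nu f>0$. Write $\nabla f=X+c\nu$ along $\Sigma$. Since $\Hess f(\nabla f,\cdot)=0$,
\[
\Hess f(X,X)=c^2\Hess f(\nu,\nu).
\]
On $T\Sigma$ we also have $\Hess_\Sigma f=\Hess f-c\,\II$. Differentiating $c=\sqrt{1-|X|^2}$ therefore gives
\begin{equation}\label{eq:identity}
\dv\frac Xc=\frac1c\left(\Delta_\Sigma f+\frac{\Hess_\Sigma f(X,X)}{c^2}\right)=\frac{\Delta f}{c}-H-\frac{\II(X,X)}{c^2}.
\end{equation}

Next we check that $u$ is semiconcave. Segments of $M$ are geodesics of $\tilde M$, so the two distance functions agree on pairs that are sufficiently close in $M$. Fix a small $\delta<\rho(p)$. For $x\in\Sigma$ choose $q$ on a segment from $p$ to $x$ with $|qx|=\delta$. Then $|pq|+|q\,\cdot\,|$ is a smooth upper support function for $u$ at $x$, and its Hessian is bounded independently of $x$. So $u$ is semiconcave, and by Alexandrov's theorem it has a second order expansion almost everywhere.

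Let $x$ be a point with such an expansion and $\gamma:[0,u(x)]\to M$ the segment from $p$ to $x$. For small $\epsilon>0$ no point of $\gamma|_{(\epsilon,u(x)]}$ is conjugate to $\gamma(\epsilon)$. Otherwise the index form would be negative on some variation supported in $(0,u(x))$, where $\gamma$ lies in the interior. Using the branch of the inverse determined by $\gamma$, we obtain a smooth function
\[
f_\epsilon=\epsilon+\big|\exp_{\gamma(\epsilon)}^{-1}(\cdot)\big|
\]
near $x$ in $\tilde M$. It satisfies $|\nabla f_\epsilon|=1$ and $\Delta f_\epsilon(x)\leq m\ct(u(x)-\epsilon)$. By transversality the nearby geodesics from $\gamma(\epsilon)$ to $\Sigma$ stay in $M$. Hence $f_\epsilon\geq u$ on $\Sigma$ near $x$, with equality at $x$. At $x$ the two functions have the same tangential gradient, and $\Hess_\Sigma u\leq\Hess_\Sigma f_\epsilon$. The middle expression in \eqref{eq:identity} is monotone in the Hessian. Letting $\epsilon\to0$ shows that \eqref{eq:comparison} holds pointwise almost everywhere.

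It remains to pass to distributions, which can be done in a chart of $\Sigma$. Let $u_j$ be standard mollifications of $u$. Their coordinate Hessians are uniformly bounded above, and $|\nabla u_j|$ stays bounded away from $1$ for large $j$. So the vector fields $Y_j=\nabla u_j/\sqrt{1-|\nabla u_j|^2}$ are uniformly bounded, and $\dv Y_j$ is uniformly bounded above. Almost everywhere $Y_j\to\nabla u/c$, and $\dv Y_j$ converges to the pointwise expression that was just estimated. For a test function $\phi\geq0$, dominated convergence and Fatou's lemma give
\[
-\int\left\langle\nabla\phi,\frac{\nabla u}{c}\right\rangle=\lim_j\int\phi\dv Y_j\leq\int\phi\,\lim_j\dv Y_j.
\]
This proves the theorem.
\end{proof}

We shall use the theorem in integrated form.

\begin{cor}\label{cor:flux}
Assume $\II\geq\lambda\geq0$. Let $\psi\geq0$ be a Lipschitz function, vanishing near $\pi/\sqrt k$ if $k>0$. Then
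\[
\int_\Sigma\left[\psi'(u)\left(\frac1c-c\right)+m\ct(u)\,\psi(u)\,c-\lambda\psi(u)\left(m-1+\frac1{c^2}\right)\right]\frac{1}{\sn^mu}\geq0.
\]
\end{cor}

\begin{proof}
Test \eqref{eq:comparison} with $\psi(u)\sn^{-m}u$, and use $|\nabla u|^2=1-c^2$ and $H\geq m\lambda$. The two terms containing $m\psi\ct(u)/c$ cancel. Almost everywhere on the set where $\psi'(u)$ is undefined we have $\nabla u=0$, and there the first term is read as zero.
\end{proof}

\section{Examples}

The following examples indicate what a proof of the Boundary Volume Theorem can and cannot use.

\begin{example}[Thin Lenses]
The lens $L_\alpha^n$ has boundary volume $\sigma$ for all $\alpha\in(0,\pi]$, while its volume is $\frac{\alpha}{2\pi}\vol\bbS^n(1)$. Approximate thin lenses by smooth convex bodies in the sphere. This gives manifolds with $\vol\partial M\to\sigma$ and $\vol M\to0$. So the conjectured bound is approached by collapsing sequences.
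\end{example}

\begin{example}[Products]\label{ex:product}
For $n\geq4$ let $M$ be the product of a two-dimensional hemisphere of radius $\sqrt{1/(n-1)}$ and an $(n-2)$-sphere of radius $\sqrt{(n-3)/(n-1)}$. Then $\Ric=n-1$ and the boundary is totally geodesic. However,
\[
\rad M\geq\pi\sqrt{\frac{n-3}{n-1}}>\frac\pi2,
\]
and $\partial M=\bbS^1\times\bbS^{n-2}$ has infinite fundamental group. These examples are not far from extremal. As $n\to\infty$,
\[
\frac{\vol\partial M}{\sigma}=\frac{2\pi}{\sqrt m}\left(1-\frac2m\right)^{\frac{m-1}2}\frac{\vol\bbS^{m-1}(1)}{\vol\bbS^m(1)}\longrightarrow\frac{\sqrt{2\pi}}{e}=0.92\ldots
\]
\end{example}

\begin{example}[Mean Convex Boundaries]
The sphere $\bbS^3(1)$ contains closed embedded minimal surfaces of arbitrarily large area \cite{Wi}. The domains they bound have $\Ric=2$ and $H=0$. So no volume bound holds if convexity is weakened to mean convexity.
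\end{example}

\section{Lytchak's Problem}

In this section $k=1$. For surfaces the hypothesis is a sectional curvature bound and \cite{Pe} applies, so we assume $m\geq2$.

For a fixed point $p$, lemma \ref{lem:angle} controls the boundary measure weighted by $c$, and corollary \ref{cor:flux} controls it weighted by $1/c$. On a thin lens the first of these quantities is very small and the second is very large, while their product stays bounded. To detect this cancellation we average over $p$ with weight $\rho(p)$.

Write $d=|px|$ for $(p,x)\in M\times\Sigma$, and set
\[
R=\int_M\rho,\qquad\xi=\frac{3m}{2\sqrt n}.
\]
Define $N:(0,\pi)\to[0,\infty)$ by
\[
\xi\sigma R\,N(t)^2=\int_\Sigma\int_{S_x^+M}|\langle v,\nu\rangle|\,\chi(v,t)\,dv\,dx.
\]
This function is bounded and nonincreasing. Polar coordinates \eqref{eq:polar} at the boundary point $x$ show that, for Borel $F\geq0$,
\begin{equation}\label{eq:N}
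\int_M\int_\Sigma F(d)\,\frac{c}{\sin^md}\,dx\,dp=\xi\sigma R\int_0^\pi FN^2.
\end{equation}

We start with a Hardy inequality.

\begin{lem}\label{lem:Hardy}
We have
\[
m\int_M\rho(p)^2\int_{S_pM}\frac{dv}{\ell(v)}\,dp\leq\xi\sigma R.
\]
\end{lem}

\begin{proof}
Let $f\geq0$ be Lipschitz on $[0,T]$ and zero at both ends, and let $\beta>0$. Then
\[
0\leq f\left(\frac ft-\frac32f'-\beta\right)^2=\frac94ff'^2+\beta^2f-2\beta\frac{f^2}{t}+\left(\frac32\beta f^2-\frac{f^3}{t}\right)',
\]
and the last term has integral zero. Apply this to $f=\rho\circ\gamma_v$ for $v\in S_x^+M$, and integrate using \eqref{eq:Santalo}. As $|\nabla\rho|=1$ almost everywhere, \eqref{eq:moments} gives
\[
2\beta\int_M\int_{S_pM}\frac{\rho^2}{\ell}\leq\int_M\int_{S_pM}\rho\left(\frac94\langle\nabla\rho,v\rangle^2+\beta^2\right)=\sigma R\left(\frac{9}{4n}+\beta^2\right).
\]
Now take $\beta=3/(2\sqrt n)$.
\end{proof}

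The next lemma removes the angle of incidence.

\begin{lem}\label{lem:key}
For every bounded Borel function $g\geq0$ on $(0,\pi)$,
\[
\int_M\int_\Sigma\rho(p)\,\frac{g(d)}{\sin^md}\,dx\,dp\leq\sigma R\left(\sup g+\xi\int_0^\pi gN\right).
\]
\end{lem}

\begin{proof}
Let $h\geq0$ be bounded and vanish near $\pi$. Apply corollary \ref{cor:flux} with $\lambda=0$ and $\psi(t)=\int_t^\pi h$. Since $\cot t\leq1/t$, lemma \ref{lem:angle} gives
\[
\int_\Sigma\frac{h(d)}{\sin^md}\left(\frac1c-c\right)dx\leq m\int_\Sigma\psi(d)\cot(d)\,\frac{c}{\sin^md}\,dx\leq m\int_0^\pi h\cdot\int_{S_pM}\frac{dv}{\ell(v)}
\]
for each interior point $p$. Lemma \ref{lem:Hardy} then shows that
\begin{equation}\label{eq:inverse}
\int_M\int_\Sigma\rho(p)^2\,\frac{h(d)}{\sin^md}\left(\frac1c-c\right)dx\,dp\leq\xi\sigma R\int_0^\pi h.
\end{equation}
By monotone convergence this holds for all Borel $h\geq0$.

For any $a>0$ we have
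\[
\rho\leq\rho c+\rho\sqrt{1-c^2}\leq\rho c+\frac a2\,\rho^2\left(\frac1c-c\right)+\frac{c}{2a}.
\]
Take $a=N(d)+\epsilon$, multiply by $g(d)\sin^{-m}d$, and integrate over $M\times\Sigma$. Estimate the three terms by lemma \ref{lem:angle}, \eqref{eq:inverse}, and \eqref{eq:N}, respectively. The result is at most
\[
\sigma R\sup g+\frac{\xi\sigma R}{2}\int_0^\pi g\,(N+\epsilon)+\frac{\xi\sigma R}{2}\int_0^\pi\frac{gN^2}{N+\epsilon}.
\]
Finally let $\epsilon\to0$.
\end{proof}

Take $g=\sin^m$. The pairs at distance $\pi$ form a null set in $M\times\Sigma$, so the left side is $R\vol\Sigma$. We obtain
\begin{equation}\label{eq:area}
\frac{\vol\Sigma}{\sigma}\leq1+\xi\int_0^\pi N(t)\sin^mt\,dt.
\end{equation}
The product $\xi\int_0^\pi\sin^m$ is bounded independently of $m$, so it remains to bound $N$. For this we use lemma \ref{lem:key} a second time, to estimate an integral of $N^2$ by an integral of $N$. From now on
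\[
g(t)=\begin{cases}\sin t,&t<\frac\pi4,\\0,&t\geq\frac\pi4,\end{cases}\qquad G(t)=\int_0^tg=1-\cos\left(\min\left\{t,\tfrac\pi4\right\}\right).
\]

\begin{lem}\label{lem:boot}
With these choices
\[
\int_0^\pi GN^2\leq2\int_0^\pi gN+\frac{\sqrt2}{3}+\frac{2\sqrt{2n}}{3m}.
\]
\end{lem}

\begin{proof}
Consider the nonincreasing kernel $K=g/\sin^m$ and the integral
\[
\mathcal I=\int_M\int_MK(|py|)\,dy\,dp.
\]

We first bound $\mathcal I$ from below. Lemma \ref{lem:angle}, the monotonicity of $\chi$, and \eqref{eq:polar} give
\[
\int_\Sigma G(d)\,\frac{c}{\sin^md}\,dx\leq\int_{U_p}\int_0^{\ell(v)}g(t)\,\chi(v,t)\,dt\,dv\leq\int_MK(|py|)\,dy.
\]
Integrating over $p$ and using \eqref{eq:N}, we get
\begin{equation}\label{eq:lower}
\xi\sigma R\int_0^\pi GN^2\leq\mathcal I.
\end{equation}

For the upper bound we take whichever of the two points is closer to $\Sigma$ and move it to its foot point. We claim that, for every Borel set $E\subset M$,
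\begin{equation}\label{eq:move}
\int_EK(|py|)\,dp\leq\int_EK(|p\bar y|)\,dp+\Lambda\rho(y),\qquad\Lambda=\frac{m\sigma}{2\sqrt{2n}}.
\end{equation}
To see this, let $K_j\geq0$ be nonincreasing Lipschitz functions that increase to $K$ on $(0,\pi)$. Integration by parts gives
\[
\int_0^\pi|K_j'|\sin^m=m\int_0^{\pi/4}K_j\sin^{m-1}\cos\leq m\int_0^{\pi/4}\cos=\frac{m}{\sqrt2}.
\]
Let $y(s)$ be the unit speed segment from $\bar y$ to $y$. For almost all $(p,s)$, first variation gives
\[
\frac{d}{ds}K_j(|p\,y(s)|)=\big|K_j'(|p\,y(s)|)\big|\,\langle v,\dot y(s)\rangle,
\]
where $v$ is the direction from $y(s)$ to $p$. Use polar coordinates at $y(s)$, the bound $\chi\leq1$, and \eqref{eq:moments}. They show that the positive part of this expression has integral at most $\Lambda$ over $p\in M$. Integrating in $s$ and letting $j\to\infty$ proves \eqref{eq:move}.

We now use, in turn, the symmetry of $\mathcal I$, the claim with $E=\{\rho\geq\rho(y)\}$, and \eqref{eq:HK}:
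\begin{align*}
\frac{\mathcal I}{2}&\leq\int_M\int_{\{\rho\geq\rho(y)\}}K(|py|)\,dp\,dy\\
&\leq\int_\Sigma\int_0^\infty\int_{\{\rho\geq t\}}K(|px|)\,dp\,dt\,dx+\Lambda R\\
&=\int_M\int_\Sigma\rho(p)\,\frac{g(d)}{\sin^md}\,dx\,dp+\Lambda R.
\end{align*}
The weight $\rho(p)$ that appears here is the one in lemma \ref{lem:key}. That lemma and \eqref{eq:lower} give
\[
\xi\int_0^\pi GN^2\leq\sqrt2+2\xi\int_0^\pi gN+\frac{m}{\sqrt{2n}}.
\]
Division by $\xi$ finishes the proof.
\end{proof}

We can now establish the Boundary Volume Theorem.

\begin{thm}\label{thm:main}
If $M^n$ is compact with $\Ric\geq n-1$ and convex boundary, then $\vol\partial M\leq15\vol\bbS^{n-1}(1)$.
\end{thm}

\begin{proof}
On $(0,\frac\pi4)$ we have $g^2/G=1+\cos$. Completing the square in lemma \ref{lem:boot} therefore gives
\[
Q:=\int_0^\pi G\left(N-\frac gG\right)^2\leq\frac\pi4+\frac1{\sqrt2}+\frac{\sqrt2}{3}+\frac{2\sqrt{2n}}{3m}\leq2+\frac{\sqrt n}{m}.
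\]
In particular,
\begin{equation}\label{eq:Q}
\frac mn\,Q\leq2-\frac2n+\frac1{\sqrt n}\leq\frac{17}{8}.
\end{equation}
Set
\[
b=\int_0^{\pi/2}G=\frac\pi4-\frac1{\sqrt2}+\frac\pi4\left(1-\frac1{\sqrt2}\right)\in(0.3,\,0.31).
\]
Since $\int_0^{\pi/2}g=1-1/\sqrt2<b$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:mean}
\frac1b\int_0^{\pi/2}GN\leq1+\sqrt{Q/b}.
\end{equation}

Let $I_m=\int_0^\pi\sin^m$. We compare two probability densities: $\sin^m/I_m$ on $[0,\pi]$ and $G/b$ on $[0,\frac\pi2]$. For $m>2$ the function $\sin^m/I_m-\sin^2/I_2$ has integral zero on $[0,\frac\pi2]$, and it changes sign there once, from negative to positive. Also $\sin^2\leq4G$ and $4/I_2=8/\pi<1/b$. Hence, for all $m\geq2$ and $t\leq\frac\pi2$,
\[
\frac1{I_m}\int_0^t\sin^m\leq\frac1{I_2}\int_0^t\sin^2\leq\frac1b\int_0^tG.
\]
The right side reaches $1$ at $t=\frac\pi2$. As $N$ is nonincreasing, it follows that
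\begin{equation}\label{eq:domination}
\frac1{I_m}\int_0^\pi N\sin^m\leq\frac1b\int_0^{\pi/2}GN.
\end{equation}

Finally, $I_m^2\leq I_mI_{m-1}=2\pi/m$, so $\xi I_m\leq\frac32\sqrt{2\pi}\sqrt{m/n}$. Combining \eqref{eq:area} with \eqref{eq:Q}--\eqref{eq:domination}, we get
\[
\frac{\vol\Sigma}{\sigma}\leq1+\frac32\sqrt{2\pi}\left(1+\sqrt{\frac{17}{8b}}\right)<1+3.76\cdot3.67<15.\qedhere
\]
\end{proof}

\begin{cor}
If $M^n$ is compact with $\Ric\geq n+5$ and convex boundary, and $n\geq30$, then $\vol\partial M\leq\vol\bbS^{n-1}(1)$.
\end{cor}

\begin{proof}
After rescaling, theorem \ref{thm:main} gives $\vol\partial M\leq15\,(1+6/m)^{-m/2}\sigma$. The function $(1+6/m)^{m/2}$ is increasing in $m$ and exceeds $15$ at $m=29$.
\end{proof}

\begin{rem}
The bound in theorem \ref{thm:main} also holds for every closed, connected, embedded, totally geodesic hypersurface in a closed manifold with $\Ric\geq n-1$. To see this, cut the manifold open along the hypersurface.
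\end{rem}

\section{Sharp Bounds and Rigidity}

We return to general $k$ and prove the Maximal Volume Theorem. Here no averaging is needed. Fix $p$ and $r$ as in the theorem. For $0<d\leq r$ define the increasing functions
\[
D(d)=\left(\frac{\sn d}{\sn r}\right)^m,\qquad t(d)=\frac{\ct r}{\ct d}.
\]
Both take values in $(0,1]$, and $D'=m\ct(d)\,D$. The problem reduces to an inequality in two real variables.

\begin{lem}\label{lem:criterion}
Assume $\II\geq\lambda\geq0$. Let $\psi\geq0$ be a $C^1$ function on $[0,r]$ with $\psi(r)=0$. Suppose that
\begin{equation}\label{eq:criterion}
D+\psi'\left(\frac1c-c\right)+m\ct(d)\,\psi\,c-\lambda\psi\left(m-1+\frac1{c^2}\right)<c
\end{equation}
whenever $\rho(p)\leq d<r$ and $0<c\leq1$. Then $\vol(\Sigma\cap\bar B(p,r))\leq\sigma\sn^mr$. Equality implies that $M$ is isometric to $\bar B_k(r)$, with center $p$.
\end{lem}

\begin{proof}
Extend $\psi$ by zero. Almost everywhere on $\{u=r\}$ we have $c=1$, and there both sides of \eqref{eq:criterion} equal $1$. Put $d=u$, divide by $\sn^mu$, and integrate over $\{u\leq r\}$. Corollary \ref{cor:flux} and lemma \ref{lem:angle} give
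\[
\frac{\vol\{u\leq r\}}{\sn^mr}\leq\int_{\{u\leq r\}}\frac{c}{\sn^mu}\leq\sigma.
\]

Suppose that equality holds. Since \eqref{eq:criterion} is strict, the open set $\{u<r\}$ has measure zero and is therefore empty. By lemma \ref{lem:angle}, almost every $v\in S_pM$ lies in $U_p$ and has $\ell(v)=r$ and $\chi(v,r)=1$. The set of such directions is closed, so it is all of $S_pM$. Thus $M=\bar B(p,r)$ and $\chi=1$ on $S_pM\times(0,r]$.

By the equality case of Bishop's comparison, $\exp_p$ induces a surjective local isometry $\bar B_k(r)\to M$ that is injective on the interior. The radial segments realize the distance from $p$ to $\Sigma$, so they meet $\Sigma$ orthogonally. Distinct radial segments therefore have distinct end points, and the map is an isometry.
\end{proof}

\begin{proof}[Proof of the Maximal Volume Theorem]
In each case we exhibit a function $\psi$ that satisfies \eqref{eq:criterion}.

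In case (1) we have $\frac12<t<1$ for $\rho(p)\leq d<r$. Take
\[
\lambda=0,\qquad\psi=\frac{1-D}{2m\ct r}.
\]
Then $\psi'=-D/(2t)$, and the left side of \eqref{eq:criterion} equals
\[
D\left[1-\frac1{2t}\left(\frac1c-c\right)\right]+(1-D)\,\frac{c}{2t}.
\]
The bracket is at most $1-\frac12(\frac1c-c)\leq c$. As $D<1$ and $c/(2t)<c$, the inequality follows.

In case (2) take
\[
\lambda=\mu\ct r,\qquad\psi=\frac{t^3(1-D)}{2m\ct r}.
\]
Since $0<(1/\ct)'=(\sn')^{-2}\leq\kappa$ on $(0,r]$, we have
\[
\psi'\leq\frac{3\kappa t^2(1-D)}{2m}-\frac{t^2D}{2},\qquad(\log t)'\leq\kappa\ct d=\frac\kappa m(\log D)'.
\]
The hypothesis gives $m\geq4\kappa$. Integrating the second inequality from $d$ to $r$ then shows that $D\leq t^4$.

Now set $y=1/c\geq1$. Subtract $c$ from the left side of \eqref{eq:criterion}, multiply by $y$, and drop some nonpositive terms. The result is at most
\[
D\left[y-1-\frac{t^2}{2}(y^2-1)\right]+(1-D)\left[-1+\frac{t^2}{2}+\frac{3\kappa(ty)^2-\mu(ty)^3}{2m}\right].
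\]
As a function of $y$, the first bracket has maximum $(1-t^2)^2/(2t^2)$. For $z\geq0$ we have $3\kappa z^2-\mu z^3\leq4\kappa^3/\mu^2\leq m$, so the second bracket is at most $-(1-t^2)/2$. The whole expression is therefore at most
\[
\frac{1-t^2}{2t^2}\left[D(1-t^2)-(1-D)t^2\right]=\frac{1-t^2}{2t^2}\,(D-t^2).
\]
This is negative for $d<r$, which proves \eqref{eq:criterion}. Lemma \ref{lem:criterion} completes the proof in both cases.
\end{proof}

\end{document}
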